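\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{slablemma}[theoremlet]{Slab Lemma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{perelman}{Perelman's Stability Theorem}
\newtheorem*{cerf}{Cerf's Theorem}
\theoremstyle{remark}
\newtheorem*{remarknonum}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Concave Functions, Slabs and Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pro and Wilhelm that lower bounds on
sectional curvature and volume, together with an upper bound on diameter, allow
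only finitely many closed $4$--manifolds up to diffeomorphism. The proof also
yields their diffeomorphism stability theorem.
\end{abstract}

\maketitle

Write $\mathcal{M}_{k,v}^{D}(n)$ for the class of closed, connected Riemannian
$n$--manifolds $M$ that satisfy
\[
\sec M\geq k,\qquad \operatorname{vol}M\geq v,\qquad \operatorname{diam}M\leq D.
\]

Cheeger proved a finiteness theorem for the members of this class that also
obey an upper curvature bound (\cite{Cheeger}). By work of Grove, Petersen and
Wu (\cite{GPW}) and of Perelman (\cite{Per1}, \cite{Kap2}), the whole class has
finitely many homeomorphism types. A closed topological manifold of dimension
$n\neq4$ carries finitely many smooth structures up to diffeomorphism
(\cite{KS}, \cite{Moise}), so these results give the next theorem for
$n\neq 4$. The case $n=4$ is due to Pro and Wilhelm (\cite{PW}).

\begin{theoremlet}\label{finite}
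Let $k\in\R$, $v,D>0$ and $n\in\mathbb{N}$. Up to diffeomorphism,
$\mathcal{M}_{k,v}^{D}(n)$ is finite.
\end{theoremlet}

Every sequence in $\mathcal{M}_{k,v}^{D}(4)$ has a Gromov--Hausdorff convergent
subsequence, by Gromov's Precompactness Theorem. So the case $n=4$ is a
consequence of the following result, which is also from \cite{PW}.

\begin{theoremlet}\label{stable}
If a sequence $\{M_\alpha\}\subset\mathcal{M}_{k,v}^{D}(4)$ converges in the
Gromov--Hausdorff sense, then $M_\alpha$ is diffeomorphic to $M_\beta$ for all
sufficiently large $\alpha$ and $\beta$.
\end{theoremlet}

The purpose of this paper is to give a simpler proof of Theorem \ref{stable}.
Let $X$ be the limit. Pro and Wilhelm begin with the diffeomorphisms of
\cite{KMS} over the almost regular part of $X$, and extend them over handles
that cover the singular set. Most of their paper is spent making those handles
disjoint and compatible, by means of successive covering lemmas and Delaunay
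triangulations.

We do not analyze the singular set. Instead we do Morse theory with a single
function, the maximum of finitely many of Perelman's concave functions. Once
generic constants have been subtracted from them, this maximum has finitely
many critical points, and each one produces exactly one handle in $M_\alpha$.
The handles are attached along $3$--manifolds, where topological information
determines smooth information.

No result of \cite{PW} is used. Like that paper, we rely on the following two
theorems.

\begin{perelman}[\cite{Per1}; {\cite[Theorem 7.8]{Kap2}}]
Let compact $n$--dimensional Alexandrov spaces $A_\alpha$, possibly with
boundary and with a common lower curvature bound, converge to a compact
$n$--dimensional space $A$. For large $\alpha$ there are homeomorphisms
$A\to A_\alpha$ whose distance from the given Gromov--Hausdorff approximations
tends to $0$.
\end{perelman}

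\begin{cerf}[\cite{Cerf2}]
Every diffeomorphism of $\Sph^3$ is the restriction of a diffeomorphism of
$\mathbb{D}^4$.
\end{cerf}

We also use four classical facts about $3$--manifolds. Isotopies are
topological unless we call them smooth.

\begin{enumerate}
\item[(T1)] (\cite{Moise}, \cite{Mun}, cf.\ \cite{Ham}) Suppose a homeomorphism
between closed smooth $3$--manifolds is a smooth embedding near a closed,
possibly empty, set $K$. Then it is isotopic to an arbitrarily $C^0$--close
diffeomorphism that agrees with it on $K$.

\item[(T2)] (\cite{Cerf1}, \cite{Hat}) Isotopic diffeomorphisms between closed
$3$--manifolds are smoothly isotopic.

\item[(T3)] (\cite[Theorem 5.1]{EK}) Let $L$ be a closed topological manifold,
$U\subset L$ open and $K\subset U$ compact. Every embedding $U\to L$ that is
close enough to the inclusion agrees on $K$ with a homeomorphism of $L$ that is
isotopic to the identity.

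\item[(T4)] Let $S$ be a $2$--sphere or a $2$--torus. A smooth copy of $S$ in
$S\times\R$ that separates the two ends is carried to $S\times\{0\}$ by a
compactly supported smooth isotopy.
\end{enumerate}
For the sphere, (T4) follows from Alexander's theorem (\cite{Alex}). A torus
that separates the ends projects to $S$ with degree $\pm1$. It is therefore
incompressible, and \cite[Corollary 3.2]{Wal} applies.

\section*{Outline of the Proof}

Fix a metric on the disjoint union of $X$ and the $M_\alpha$ that extends the
given metrics and in which $M_\alpha\to X$ in the Hausdorff sense. A family of
maps between subsets of this union is \textbf{small} if the largest distance by
which a point is moved tends to $0$ as the indices tend to infinity. A
\textbf{cornered disk} is a compact $4$--manifold with corners that becomes
diffeomorphic to $\mathbb{D}^4$ when its corners are rounded.

All of the geometry is contained in the next lemma, which cuts $M_\alpha$ into
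slabs. The function $\nu_\alpha$ measures how far a point of a slab is from the
handles. Level sets may be empty or disconnected.

\begin{slablemma}\label{slab}
There are numbers $t_0<\dots<t_m$ and, for large $\alpha$, smooth functions
$H_\alpha:M_\alpha\to(t_0,t_m)$ for which the $t_j$ are regular values and each
slab
\[
W_\alpha=H_\alpha^{-1}[t_{j-1},t_j],\qquad L_\alpha=H_\alpha^{-1}(t_{j-1}),
\qquad L'_\alpha=H_\alpha^{-1}(t_j)
\]
has the following properties.
\begin{enumerate}
\item There are closed topological $3$--manifolds $L,L'\subset X$ and small
homeomorphisms $\theta_\alpha:L\to L_\alpha$ and
$\theta'_\alpha:L'\to L'_\alpha$. Adjacent slabs use the same homeomorphism on
their common level.

\item There are continuous functions $\nu_\alpha:W_\alpha\to[0,9]$ such that
$\nu_\alpha\circ\theta_\alpha$ and $\nu_\alpha\circ\theta'_\alpha$ converge
uniformly. The set $\{\nu_\alpha\leq1\}$ is a finite disjoint union of cornered
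disks, and $dH_\alpha\neq0$ on $\{\nu_\alpha\geq1\}$. The map
$(\nu_\alpha,H_\alpha)$ makes $\{1\leq\nu_\alpha\leq8\}$ a smooth trivial
bundle over $[1,8]\times[t_{j-1},t_j]$. Its fiber $\Sigma$ is a finite disjoint
union of $2$--spheres and $2$--tori, and does not depend on $\alpha$.

\item On $W_\alpha\cap\{dH_\alpha\neq0\}$ there is a smooth vector field
$V_\alpha$, tangent to $\{\nu_\alpha=1\}$, with $dH_\alpha(V_\alpha)=1$. Along
any trajectory that meets $\{\nu_\alpha\geq3\}$, the function $\nu_\alpha$
varies by less than $\frac12$.

\item Put $L_\alpha(s)=L_\alpha\cap\{\nu_\alpha\geq s\}$ and
$L'_\alpha(s)=L'_\alpha\cap\{\nu_\alpha\geq s\}$. Let
$\pi_\alpha:L_\alpha(1)\to L'_\alpha(1)$ be the diffeomorphism given by the
flow of $V_\alpha$. If $y\in L_\alpha(3)$ and $z\in L_\beta(3)$, then
\[
\dist(\pi_\alpha(y),\pi_\beta(z))\to0\quad\text{as }\alpha,\beta\to\infty
\text{ and }\dist(y,z)\to0.
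\]
\end{enumerate}
\end{slablemma}

Section \ref{why} deduces Theorem \ref{stable} from this lemma, and Section
\ref{notation} fixes notation. Section \ref{generic sect} chooses the concave
functions. In Section \ref{handle sect} we define $H_\alpha$ by smoothing their
maximum, and find the handles. Section \ref{level sect} compares regular levels
by means of Perelman's Stability Theorem. Section \ref{assemble} assembles the
proof of Slab Lemma \ref{slab}.

\begin{remarknonum}
Several ideas are borrowed. Building handles from Perelman's functions and
finishing with Cerf's Theorem are both features of \cite{PW}. Kapovitch applies
the Stability Theorem to convex superlevel sets in \cite{Kap1}, where he also
suggests that a direct geometric argument might prove Theorem \ref{stable}.
Morse theory for minima of smooth functions is developed in \cite{GR}. The map
$p_I$ of Section \ref{generic sect} is a version of Kleiner's barycentric
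simplex (\cite{Kle}), and the use of almost opposite directions there comes
from the strainers of \cite{BGP}. The normal form in Section \ref{handle sect}
is the familiar fold along a Pareto set (cf.\ \cite{Smale}). Making a domain
convex by a conformal change is a known device (see e.g.\ \cite{LS}), as is the
comparison of nested tubes in a $3$--manifold (\cite{Edw}).
\end{remarknonum}

\section{Why Slab Lemma \ref{slab} Implies Theorem \ref{stable}}\label{why}

This section is purely topological.

\begin{proof}[Proof of Theorem \ref{stable} assuming Slab Lemma \ref{slab}]
Let $\alpha$ and $\beta$ be large. Call a homeomorphism $L_\alpha\to L_\beta$
\textbf{preferred} if it is isotopic to $\theta_\beta\theta_\alpha^{-1}$, and
likewise for the upper levels. It suffices to find, for each slab, a
diffeomorphism $W_\alpha\to W_\beta$ that is preferred on both boundary levels.
Indeed, by (T2) these diffeomorphisms can be adjusted in collars so that they
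fit together.

\medskip\noindent\textbf{Step 1: Matching the flows.}
By (T1) there are small, preferred diffeomorphisms $h:L_\alpha\to L_\beta$ with
$\nu_\beta\circ h-\nu_\alpha\to0$ uniformly. By Part 3, the embedding
\[
e=\pi_\beta\, h\,\pi_\alpha^{-1}
\]
is defined on $L'_\alpha(4)$, and by Part 4 it is small. Let
$\nu=\lim\nu_\alpha\circ\theta'_\alpha$. Apply (T3) to
$(\theta'_\beta)^{-1}e\,\theta'_\alpha$ and the fixed subsets $U=\{\nu>4.2\}$
and $K=\{\nu\geq4.8\}$ of $L'$. This gives a preferred homeomorphism
$L'_\alpha\to L'_\beta$ that equals $e$ near $L'_\alpha(5)$. By (T1) we can
replace it with a preferred diffeomorphism $h'$ that equals $e$ on
$L'_\alpha(5)$. Hence
\begin{equation}\label{commute}
h'\pi_\alpha=\pi_\beta h\quad\text{on }L_\alpha(6).
\end{equation}

\medskip\noindent\textbf{Step 2: Matching the tubes.}
Let $T=h(L_\alpha\cap\{\nu_\alpha\leq7\})$. Its boundary is a copy of $\Sigma$
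inside
\[
P=L_\beta\cap\{6<\nu_\beta<8\}\cong\Sigma\times(6,8).
\]
Moreover, $T$ contains $L_\beta\cap\{\nu_\beta\leq6\}$ and misses $L_\beta(8)$.
So a generic arc joining the two ends of a component of $P$ meets $\partial T$
an odd number of times. It meets some component of $\partial T$ an odd number
of times, and that component separates the two ends.

Since $P$ and $\partial T$ have equally many components, each component of $P$
contains exactly one component of $\partial T$. A sphere cannot separate the
ends of a thickened torus. So, by counting, the tori of $\partial T$ lie in the
thickened tori and the spheres lie in the thickened spheres.

By (T4), a smooth isotopy of $L_\beta$, compactly supported in $P$, ends in a
diffeomorphism $g$ with $g(T)=L_\beta\cap\{\nu_\beta\leq7\}$. Extend
$\pi_\beta g\pi_\beta^{-1}$ by the identity to all of $L'_\beta$. Replace $h$
by $gh$ and $h'$ by $\pi_\beta g\pi_\beta^{-1}h'$. Both maps are still
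preferred, (\ref{commute}) still holds, and now
\begin{equation}\label{tubes}
h(L_\alpha(7))=L_\beta(7).
\end{equation}

\medskip\noindent\textbf{Step 3: Filling in.}
Let $R_\alpha$ be the union of $\partial W_\alpha$ with the trajectories of
$V_\alpha$ that start in $L_\alpha(7)$. Use the flows of $V_\alpha$ and
$V_\beta$ to extend $h$ and $h'$ over thin collars of $L_\alpha$ and
$L'_\alpha$, and to extend $h$ along the whole of each trajectory that starts
in $L_\alpha(6)$. By (\ref{commute}) these extensions agree where they overlap.
By (\ref{tubes}) they give a diffeomorphism $\Phi$ between neighborhoods of
$R_\alpha$ and $R_\beta$ with $\Phi(R_\alpha)=R_\beta$.

The flow identifies $\{\nu_\alpha\geq1\}$ with
$L_\alpha(1)\times[t_{j-1},t_j]$. So the closure of $W_\alpha\setminus
R_\alpha$ is $\{\nu_\alpha\leq1\}$ with the collar
$\Sigma\times[1,7]\times[t_{j-1},t_j]$ attached along the face
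$\{\nu_\alpha=1\}$. It is therefore a disjoint union of cornered disks, and the
same is true for $\beta$. Round the corners within the domain of $\Phi$, and
use the image of this rounding in $W_\beta$. Cerf's Theorem now extends $\Phi$
to a diffeomorphism $W_\alpha\to W_\beta$ with boundary values $h$ and $h'$.
\end{proof}

\section{Notations and Conventions}\label{notation}

After rescaling we may take $k=-1$. Then $X$ is a $4$--dimensional Alexandrov
space of curvature $\geq-1$ (\cite{BGP}). Statements about $M_\alpha$ are meant
for large $\alpha$, and constants do not depend on $\alpha$.

For $x\in X$, we write $B(x,r)$ and $B_\alpha(x,r)$ for the sets of points of
$X$ and of $M_\alpha$ at distance less than $r$ from $x$. For functions,
$f^\alpha\to f$ means that $f^\alpha(y_\alpha)\to f(y)$ whenever
$y_\alpha\to y$. A \textbf{segment} is a unit speed minimizing geodesic. A
function $f$ is \textbf{$C$--concave} along a segment $\gamma$ if
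$f(\gamma(s))-Cs^2/2$ is concave, and it is $C$--concave if this holds along
all segments in its domain.

For a finite set $I$, let $\Delta_I\subset\R^I$ be the simplex of nonnegative
vectors whose entries sum to $1$. Given functions $f_i$ and
$\lambda\in\Delta_I$, we put $f_\lambda=\sum_{i\in I}\lambda_if_i$.

We will use the following standard results.

\begin{enumerate}
\item[(G1)] (Perelman's concave functions; \cite[3.6]{Per2}, \cite[Lemma 4.2
and the proof of Lemma 5.2]{Kap1}) For each $p\in X$ there are $r>0$ and
uniformly Lipschitz, $(-1)$--concave functions $f$ on $B(p,r)$ and $f^\alpha$
on $B_\alpha(p,r)$ such that $f^\alpha\to f$ and $f$ has a strict maximum at
$p$.

\item[(G2)] (Riemannian convolution; \cite{GW}) A Lipschitz, $C$--concave
function on an open subset of a Riemannian manifold can be approximated
uniformly on compact sets by smooth functions. Up to arbitrarily small errors,
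the approximation preserves the Lipschitz constant, the constant $C$, and any
almost everywhere upper bound on the derivative along a given smooth vector
field.

\item[(G3)] (\cite[Lemma 2.1.5]{Pet}) Let $H_\alpha:M_\alpha\to\R$ be
$C$--concave, and suppose $H_\alpha\to H$ and $y_\alpha\to y$. Then the
gradient curves of $H_\alpha$ starting at $y_\alpha$ converge to the unique
gradient curve of $H$ starting at $y$.

\item[(G4)] (Metric differentiability; \cite[Theorem 2]{Kir}) Let $p$ be a
Lipschitz map from an open subset of a Euclidean space to a metric space. For
almost every $\lambda$ there is a seminorm $\|\cdot\|$ with
\[
\dist(p(\lambda+e),p(\lambda+e'))=\|e-e'\|+o(|e|+|e'|).
\]
\end{enumerate}

\section{A Generic Family of Concave Functions}\label{generic sect}

In this section, we choose the functions whose maximum will serve as a Morse
function. Given $f_1,\dots,f_N:X\to\R$, set
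\[
F=\max_i f_i,\qquad I(x)=\{i\mid f_i(x)=F(x)\}.
\]
Call $x\in X$ \textbf{critical} if it is a local maximum of $f_\lambda$ for
some $\lambda\in\Delta_{I(x)}$.

\begin{lemma}[Generic Lemma]\label{generic}
There are uniformly Lipschitz functions $f_i:X\to[0,\infty)$ and
$f_i^\alpha:M_\alpha\to[0,\infty)$, $1\leq i\leq N$, with the following
properties.
\begin{enumerate}
\item $f_i^\alpha\to f_i$, each $f_i^\alpha$ is smooth where it is positive,
and $F>2$.
\item Each $f_i$ and $f_i^\alpha$ is $(-1)$--concave along every segment at
whose endpoints it is positive.
\item There are finitely many critical points.
\item For each critical point $x$ there are $r>0$ and $\varepsilon\in(0,1)$
such that, for $y\in B_\alpha(x,r)$, every nontrivial relation
\[
\sum_{i\in I(x)}\mu_i\nabla f_i^\alpha(y)=0
\]
is a multiple of one in which $\sum\mu_i=1$ and all $\mu_i\geq\varepsilon$.
\end{enumerate}
\end{lemma}

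\begin{proof}
\textbf{The cover.}
Given $p\in X$, take $f$ and $f^\alpha$ from (G1), defined on balls of radius
$4R$. By (G2), and after doubling them, we may assume that the $f^\alpha$ are
smooth on $B_\alpha(p,3R)$. Subtract a constant so that $f(p)>0$ and $f<0$
where $R\leq\dist(p,\cdot)\leq3R$. Take positive parts on the $3R$--balls and
extend by zero. A segment with endpoints in the $R$--ball stays in the
$2R$--ball, so the resulting functions satisfy Part 2.

Choose finitely many $p$ for which the positive sets cover $X$, and multiply by
a large constant. We get functions $g_i$ and $g_i^\alpha$ that satisfy Parts 1
and 2, with $\max_ig_i>3$. For any $b\in(0,1)^N$, Parts 1 and 2 also hold for
\[
f_i=\max\{g_i-b_i,0\},\qquad f_i^\alpha=\max\{g_i^\alpha-b_i,0\}.
\]

If $x$ is critical with weights $\lambda$, then Part 2 gives
\begin{equation}\label{quadratic}
f_\lambda(y)\leq F(x)-\tfrac12\dist(x,y)^2
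\quad\text{if }f_i(y)>0\text{ for all }i\in I(x).
\end{equation}
Two distinct critical points with $I(x)=I(y)$ would thus satisfy both
$F(y)<F(x)$ and $F(x)<F(y)$. This proves Part 3.

\medskip\noindent\textbf{The choice of $b$.}
Let $I$ be a nonempty set of indices for which the compact set
$K_I=\bigcap_{i\in I}\{g_i\geq1\}$ is nonempty. This set contains every segment
between its points. So for $\lambda\in\Delta_I$, the function $g_\lambda$ has a
unique maximum point $p_I(\lambda)$ on $K_I$, and
\[
g_\lambda(y)\leq g_\lambda(p_I(\lambda))-\tfrac12\dist(p_I(\lambda),y)^2
\quad\text{for }y\in K_I.
\]
Let $\Lambda$ be a Lipschitz constant for the $g_i$, and let
$d=\dist(p_I(\lambda),p_I(\mu))$. Adding the inequalities for $\lambda$ and
$\mu$ gives
\[
d^2\leq(g_\lambda-g_\mu)(p_I(\lambda))-(g_\lambda-g_\mu)(p_I(\mu))
\leq\Lambda d\sum_{i\in I}|\lambda_i-\mu_i|.
\]
Thus $p_I$ is Lipschitz, and so are $\varphi_I=(g_i\circ p_I)_{i\in I}$ and
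\[
\Psi_I:\Delta_I\times\R\to\R^I,\qquad
\Psi_I(\lambda,t)=\varphi_I(\lambda)-(t,\dots,t).
\]

Call $\lambda$ \textbf{good} if all its entries are positive, $p_I$ satisfies
the conclusion of (G4) at $\lambda$, and $\varphi_I$ has an injective
differential at $\lambda$. By (G4) and Rademacher's theorem, almost every
$(\lambda,t)$ with $\lambda$ not good is a point where $d\Psi_I$ exists and is
singular. The domain and target of $\Psi_I$ have the same dimension. So, by the
area formula, the pairs with $\lambda$ not good have an image of measure zero.
Choose $b$ so that, for every $I$, the vector $(b_i)_{i\in I}$ avoids this
image.

\medskip\noindent\textbf{Proof of Part 4.}
Let $x$ be critical with weights $\lambda$, and put $I=I(x)$. Then $x$ is an
interior point of $K_I$, and $x=p_I(\lambda)$ by concavity. Since
$\Psi_I(\lambda,F(x))=(b_i)_{i\in I}$, the point $\lambda$ is good. The
function $\langle\lambda,\varphi_I(\cdot)\rangle$ has a maximum at $\lambda$.
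So the image of the injective map $(d\varphi_I)_\lambda$ is exactly
$\lambda^\perp$.

Suppose that, along a subsequence, $y_\alpha\to x$ and
$\sum\mu_i^\alpha\nabla f_i^\alpha(y_\alpha)=0$, where the $\mu^\alpha$ are
unit vectors converging to $\mu$. We claim that $\mu$ is parallel to $\lambda$.
Part 4 follows from this by compactness, with
$\varepsilon=\frac12\min\lambda_i$.

Let $z=(d\varphi_I)_\lambda(e)$ be any nonzero vector in $\lambda^\perp$. Put
$\sigma=\|e\|$ and $q_\pm=p_I(\lambda\pm se)$. As $s\to0^+$,
\begin{gather*}
\dist(x,q_\pm)=\sigma s+o(s),\qquad \dist(q_+,q_-)=2\sigma s+o(s),\\
f_i(q_\pm)=f_i(x)\pm z_is+o(s).
\end{gather*}
Here $\sigma>0$, because $z\neq0$ and the $f_i$ are Lipschitz. Choose
$q_\pm^\alpha\in M_\alpha$ converging to $q_\pm$, and let $\xi_\pm$ be the
initial directions of segments from $y_\alpha$ to $q_\pm^\alpha$. Write $o(1)$
for errors that vanish when first $\alpha\to\infty$ and then $s\to0$.
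Toponogov's theorem gives $|\xi_++\xi_-|=o(1)$, and concavity gives
\[
df_i^\alpha(\xi_\pm)\geq
\frac{f_i^\alpha(q_\pm^\alpha)-f_i^\alpha(y_\alpha)}
{\dist(y_\alpha,q_\pm^\alpha)}=\pm\frac{z_i}{\sigma}+o(1).
\]
Together these imply $df_i^\alpha(\xi_+)=z_i/\sigma+o(1)$. Evaluating the
relation on $\xi_+$, we get $\langle\mu,z\rangle=0$, which proves the claim.
\end{proof}

\section{The Smoothed Maximum and Its Handles}\label{handle sect}

In this section, we define $H_\alpha$ and describe it, first away from the
critical points of $F$ and then near them.

For $\tau\in(0,\frac14)$, choose a smooth probability density $\vartheta$
supported in $[-\tau,\tau]^N$, and set
\[
m_\tau(z)=\int\max_i(z_i+s_i)\,\vartheta(s)\,ds,\qquad
H_\alpha=m_\tau(f_1^\alpha,\dots,f_N^\alpha).
\]
The function $m_\tau$ is smooth, has bounded second derivatives, and differs
from $\max$ by at most $\tau$. It is nondecreasing in each variable, and adding
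$t$ to every variable adds $t$ to its value. Wherever $z_i<\max z-2\tau$, the
index $i$ can be dropped from the integrand.

Put $F_\alpha=\max_if_i^\alpha$. Since $F_\alpha>2$, the function $H_\alpha$ is
smooth, and $|H_\alpha-F_\alpha|\leq\tau$. At each point,
\begin{equation}\label{weights}
dH_\alpha=\sum\omega_i\,df_i^\alpha,\quad\text{where }\omega_i\geq0,\quad
\sum\omega_i=1,\quad\omega_i=0\text{ if }f_i^\alpha<F_\alpha-2\tau.
\end{equation}
For fixed $\tau$ we have $H_\alpha\to H:=m_\tau(f_1,\dots,f_N)$. The chain rule
and the concavity of the $f_i^\alpha$ give a constant $C=C(\tau)$ with
\begin{equation}\label{semiconcave}
|\nabla H_\alpha|\leq C,\qquad\Hess H_\alpha\leq C.
\end{equation}

\begin{lemma}[Gradient Lemma]\label{gradient}
For each $\rho>0$ there is a $c(\rho)>0$ with the following property. If
$\tau<c(\rho)$ and $\alpha>1/c(\rho)$, then $|\nabla H_\alpha|\geq c(\rho)$ at
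all points whose distance from the critical set of $F$ is at least $\rho$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence along which $\alpha\to\infty$, $\tau\to0$,
$|\nabla H_\alpha(y_\alpha)|\to0$, and $y_\alpha$ converges to a point $y$ that
is not critical. The weights $\omega$ of (\ref{weights}) at $y_\alpha$
eventually lie in $\Delta_{I(y)}$, and we may assume that they converge to some
$\lambda$. If $q$ is near $y$ and $q_\alpha\to q$, then concavity gives
\[
f_\omega^\alpha(q_\alpha)\leq f_\omega^\alpha(y_\alpha)
+|\nabla H_\alpha(y_\alpha)|\dist(y_\alpha,q_\alpha).
\]
In the limit $f_\lambda(q)\leq f_\lambda(y)$. So $y$ is critical, a
contradiction.
\end{proof}

Fix $r$ and $\varepsilon$ so that Part 4 of the Generic Lemma holds at every
critical point. Decrease $r$ until distinct critical points are more than $2r$
apart and, on the closed $r$--ball about each critical point $x$, we have
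$f_i>1$ for $i\in I(x)$ and $f_i<F$ for $i\notin I(x)$. Fix $a>0$ with
$20a<r^2/8$.

Given a critical point $x$, relabel $I(x)$ as $\{0,\dots,\ell\}$. For $\eta>0$,
define
\begin{gather*}
u=u_\alpha=(f_1^\alpha-f_0^\alpha,\dots,f_\ell^\alpha-f_0^\alpha),\\
Q_\alpha(x)=\{y\in B_\alpha(x,r)\mid |u(y)|<9a,\ H_\alpha(y)\geq F(x)-\eta\}.
\end{gather*}

\begin{lemma}[Handle Lemma]\label{handle}
Let $0<\eta<\varepsilon a/4$, and let $\tau$ be sufficiently small in terms of
$\eta$. Then $\ell\leq4$ and $Q_\alpha(x)\subset B_\alpha(x,r/2)$. Moreover,
there are a smooth function $\kappa=\kappa_\alpha$ on $\{|u|<9a\}\subset
\R^\ell$ and a diffeomorphism
\[
(u,w):Q_\alpha(x)\longrightarrow
\{(u,w)\in\R^\ell\times\R^{4-\ell}\mid |u|<9a,\ |w|^2\leq\kappa(u)+\eta\}
\]
such that
\begin{enumerate}
\item $H_\alpha=F(x)+\kappa(u)-|w|^2$;
\item $\kappa>-\eta$ everywhere, and $\kappa>\eta$ where $|u|\geq a$;
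\item $\langle u,\nabla\kappa\rangle>0$ where $\kappa\geq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\tau<\varepsilon\eta/16$, and so small that the indices outside $I(x)$
can be dropped from $H_\alpha$ on $B_\alpha(x,r)$. On this ball
$H_\alpha-f_0^\alpha$ is then a function of $u$. A linear relation among the
$du_i$ is a relation among the $df_i^\alpha$ whose coefficients sum to zero. By
Part 4 of the Generic Lemma it is trivial. Hence $u$ is a submersion on
$B_\alpha(x,r)$, and $\ell\leq4$.

Let $\lambda$ be the weights of $x$. On $B_\alpha(x,r)$ we have
$f_\lambda^\alpha\geq F_\alpha-2|u|$, so $f_\lambda^\alpha\geq F(x)-20a$ on
$Q_\alpha(x)$. By (\ref{quadratic}) and the choice of $a$, it follows that
$Q_\alpha(x)\subset B_\alpha(x,r/2)$. In particular,
$u:Q_\alpha(x)\to\{|u|<9a\}$ is proper.

Suppose $y\in B_\alpha(x,r)$ is a critical point of the restriction of
$H_\alpha$ to a fiber of $u$. Then $df_0^\alpha$ is a combination of the $du_i$
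at $y$. By Part 4 of the Generic Lemma, $\nabla f_\mu^\alpha(y)=0$ for some
$\mu\in\Delta_{I(x)}$ with all $\mu_i\geq\varepsilon$. By concavity, $y$ is the
unique maximum of $f_\mu^\alpha$ on $B_\alpha(x,r)$, and it is nondegenerate.
Now $H_\alpha-f_\mu^\alpha$ is constant on the fiber. So \emph{$H_\alpha$ has
at most one critical point on each fiber, and it is a nondegenerate maximum.}

We estimate $H_\alpha$ at such a point $y$. Choose $x_\alpha\to x$. For large
$\alpha$,
\[
f_\mu^\alpha(y)\geq f_\mu^\alpha(x_\alpha)\geq F(x)-\tau
\quad\text{and}\quad f_\lambda^\alpha(y)\leq F(x)+\tau.
\]
Since $\ell\leq4$, we also have
\begin{equation}\label{gap}
F_\alpha-f_\mu^\alpha\geq
\varepsilon\Big(F_\alpha-\min_{i\in I(x)}f_i^\alpha\Big)
\geq\frac{\varepsilon}{2}|u|.
\end{equation}
Therefore
\begin{equation}\label{height}
\frac{\varepsilon}{2}|u(y)|-2\tau\leq H_\alpha(y)-F(x)\leq2|u(y)|+2\tau.
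\end{equation}

Each nonempty fiber of $u|_{Q_\alpha(x)}$ is compact, so it contains such a
maximum $y$, and by (\ref{height}) $y$ is an interior point of $Q_\alpha(x)$.
Thus $u(Q_\alpha(x))$ is open in $\{|u|<9a\}$. It is also closed, and it
contains $u(x_\alpha)$. So every fiber is nonempty. By the implicit function
theorem, the maxima form a smooth section $y(u)$. Put
\[
\kappa(u)=H_\alpha(y(u))-F(x).
\]

Since the base is a ball, the Morse lemma with parameters gives coordinates
$(u,w)$ near this section in which Part 1 holds. On the complement of the
section, choose a vector field that is tangent to the fibers, strictly
decreases $H_\alpha$, and is radial in $w$ near the section. Extend $w$ by
keeping $w/|w|$ constant along its trajectories and defining $|w|$ by Part 1.
The fibers are compact and contain no other critical points, so this is the
required diffeomorphism. If $\ell=4$, each fiber is a single point and there is
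nothing to extend.

Part 2 follows from (\ref{height}). For Part 3, note that at $y(u)$
\[
dH_\alpha=\sum_{i=0}^\ell(\omega_i-\mu_i)\,df_i^\alpha
=\sum_{i=1}^\ell(\omega_i-\mu_i)\,du_i.
\]
So, by (\ref{weights}) and (\ref{gap}),
\[
\langle u,\nabla\kappa\rangle=f_\omega^\alpha-f_\mu^\alpha
\geq F_\alpha-2\tau-f_\mu^\alpha\geq\frac{\varepsilon}{2}|u|-2\tau.
\]
If $\kappa\geq\eta$, then $|u|>\eta/4$ by (\ref{height}), and the right side is
positive.
\end{proof}

\begin{corollary}\label{disk}
Let $Y=Q_\alpha(x)\cap\{H_\alpha\leq F(x)+\eta\}$. Then $Y\cap\{|u|\leq a\}$ is
a cornered disk. The map $(|u|,H_\alpha)$ makes $Y\cap\{a\leq|u|\leq8a\}$ a
trivial bundle over $[a,8a]\times[F(x)-\eta,F(x)+\eta]$ with fiber
$\Sph^{\ell-1}\times\Sph^{3-\ell}$, where $\Sph^{-1}=\emptyset$.
\end{corollary}

\begin{proof}
On the second set $w\neq0$, by Part 2, and $(u/|u|,w/|w|)$ is a trivialization.

For the first statement, choose a smooth function $\chi(u)>0$ with
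\[
|\chi\langle u,\nabla\kappa\rangle-2\kappa|<2\eta.
\]
Where $|\kappa|<\eta$, a small value of $\chi$ will do. Elsewhere
$\kappa\geq\eta$, and by Part 3 we can use
$2\kappa/\langle u,\nabla\kappa\rangle$. The condition is open and convex, so a
partition of unity gives $\chi$. The vector field $Z(u,w)=(\chi(u)u,w)$
satisfies
\[
dH_\alpha(Z)=2(H_\alpha-F(x))+\chi\langle u,\nabla\kappa\rangle-2\kappa.
\]
Hence $Z$ points strictly out of $Y\cap\{|u|\leq a\}$ along the faces
$H_\alpha=F(x)\pm\eta$, as well as along the face $|u|=a$. The origin is an
interior point, and $Z$ is transverse to all round spheres about it. So, once
the corners are rounded transversally to $Z$, the flow of $Z$ exhibits our set
as a small round ball with a collar attached.
\end{proof}

\section{Stability of Regular Levels}\label{level sect}

In this section, we make the superlevel sets of $H_\alpha$ convex by a
conformal change of metric, so that Perelman's Stability Theorem applies to
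them. The parameter $\tau$ is fixed.

\begin{lemma}[Level Lemma]\label{level}
Suppose that $|\nabla H_\alpha|\geq c$ on $\{|H_\alpha-t|\leq2\delta\}$, for
some $c,\delta>0$. Then $H^{-1}(t)$ is a closed topological $3$--manifold, and
there are small homeomorphisms $H^{-1}(t)\to H_\alpha^{-1}(t)$.
\end{lemma}

\begin{proof}
Following gradient curves shows that a point of $\{|H_\alpha-t|\leq2\delta\}$
lies within $|H_\alpha-t|/c$ of $H_\alpha^{-1}(t)$. Hence
$H_\alpha^{-1}(t)\to H^{-1}(t)$ in the Hausdorff sense, and we may assume that
these sets are nonempty. It is enough to find the homeomorphisms along a
subsequence of any given subsequence. We may also assume that
$\delta\leq c^2/(3C)$, with $C$ as in (\ref{semiconcave}).

Let $d_\alpha$ be the distance to $\{H_\alpha\geq t+2\delta\}$. Consider a
point with $|H_\alpha-t|\leq\delta$, and the direction $\xi$ of a shortest path
from it to that set. Following the gradient curve, and then using
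(\ref{semiconcave}) along the shortest path, we get
\[
c\,d_\alpha\leq t+2\delta-H_\alpha
\leq d_\alpha\langle\nabla H_\alpha,\xi\rangle+\tfrac12Cd_\alpha^2.
\]
Also $\delta/C\leq d_\alpha\leq3\delta/c$. So
$\langle\nabla H_\alpha,\xi\rangle\geq c/2$, and
$\langle\nabla d_\alpha^2,\nabla H_\alpha\rangle\leq-c\delta/C$ almost
everywhere on $\{|H_\alpha-t|\leq\delta\}$.

By Hessian comparison and the diameter bound, the $d_\alpha^2$ are uniformly
Lipschitz and have a uniform concavity constant on all of $M_\alpha$. So (G2)
gives smooth functions $\psi_\alpha\geq0$ and constants $c',C'>0$ with
\[
\psi_\alpha,\ |\nabla\psi_\alpha|,\ \Hess\psi_\alpha\leq C'
\quad\text{on }M_\alpha,
\]
and $\langle\nabla\psi_\alpha,\nabla H_\alpha\rangle\leq-c'$ on the band
$\{|H_\alpha-t|\leq\delta/2\}$.

Put $B=(C+1)/c'$ and $\phi=B\psi_\alpha$. Multiply the metric of $M_\alpha$ by
$e^{2\phi}$, and mark the new quantities with a tilde. For a plane with
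orthonormal basis $e_1,e_2$ in the old metric,
\[
e^{2\phi}\,\widetilde{\sec}=\sec-|\nabla\phi|^2
+\sum_{i=1}^2\big(d\phi(e_i)^2-\Hess\phi(e_i,e_i)\big).
\]
So the new metrics have a common lower curvature bound. They are also uniformly
bi-Lipschitz to the old ones. On the band,
\begin{align*}
\widetilde{\Hess}\,H_\alpha(e,e)
&=\Hess H_\alpha(e,e)-2\,d\phi(e)\,dH_\alpha(e)
+\langle\nabla\phi,\nabla H_\alpha\rangle|e|^2\\
&\leq-|e|^2+2BC'|e|\,|dH_\alpha(e)|\\
&\leq(BC')^2\,dH_\alpha(e)^2.
\end{align*}
Thus $-\exp(-(BC')^2H_\alpha)$ is concave on the band in the new metric.

Let $A_\alpha=\{H_\alpha\geq t\}$. Consider a segment of the new metric with
endpoints in $A_\alpha$ and length at most $\delta/(2C)$. If it left
$A_\alpha$, it would lie in the band, contradicting concavity. So it stays in
$A_\alpha$.

It follows that the components of $A_\alpha$, with their new intrinsic metrics,
are Alexandrov spaces with a common lower curvature bound. It also follows that
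distinct components are uniformly separated, and that intrinsic and ambient
distances agree below the scale $\delta/(2C)$. Since $M_\alpha$ is covered by a
bounded number of sets of that diameter, the components are bounded in number
and in diameter, and their inclusions into $M_\alpha$ are uniformly
bi-Lipschitz. By the gradient bound, each component contains a point where
$H_\alpha\geq t+\delta$, and hence a ball of radius $\delta/C$. So, by
Bishop--Gromov, their volumes are bounded below.

After passing to a subsequence, the components therefore converge without
collapse, and the inclusions converge to an embedding into $X$ of the disjoint
union $A$ of the limits. Perelman's Stability Theorem gives small
homeomorphisms $A\to A_\alpha$. So $A$ is a topological $4$--manifold with
boundary, and we get small homeomorphisms
$\partial A\to\partial A_\alpha=H_\alpha^{-1}(t)$. Finally, $\partial A$ is the
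Hausdorff limit of the $H_\alpha^{-1}(t)$, which is $H^{-1}(t)$.
\end{proof}

\section{Proof of Slab Lemma \ref{slab}}\label{assemble}

It remains to choose the constants and the vector fields. The numbers $r$,
$\varepsilon$ and $a$ were fixed in Section \ref{handle sect}. By a critical
value we mean the value of $F$ at a critical point.

\begin{proof}[Proof of Slab Lemma \ref{slab}]
Let $\gamma>0$ be smaller than all gaps between critical values. Let
$\Lambda\geq18/r$ be a Lipschitz constant for all of the functions
$|u_\alpha|/a$. With $c(\cdot)$ as in the Gradient Lemma, make the following
choices in order, where $x$ ranges over the critical points.
\begin{itemize}
\item Choose $\rho\in(0,r)$ so that $|u_\alpha|<a$ and
$|F_\alpha-F(x)|<\gamma/4$ on $B_\alpha(x,\rho)$.
\item Choose a positive
$\eta<\min\{\varepsilon a/4,\ \gamma/4,\ c(\rho)/(4\Lambda)\}$.
\item Choose $\rho'>0$ so that $|F_\alpha-F(x)|<\eta/4$ on $B_\alpha(x,\rho')$.
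\item Choose $\tau<\min\{c(\rho),c(\rho'),\eta/4\}$ small enough for the Handle
Lemma.
\end{itemize}
Let $t_0<\dots<t_m$ be the numbers $\zeta\pm\eta$, where $\zeta$ runs over the
critical values.

\medskip\noindent\textbf{Part 1.}
By the Gradient Lemma, $|\nabla H_\alpha|\geq c(\rho')$ wherever $H_\alpha$
differs from every critical value by at least $\eta/2$. So the extreme values
of $H_\alpha$ lie in $(t_0,t_m)$, and the Level Lemma applies to each $t_j$.

\medskip\noindent\textbf{Parts 2 and 3.}
If $[t_{j-1},t_j]$ contains no critical value, take $\nu_\alpha\equiv9$,
$\Sigma=\emptyset$ and $V_\alpha=\nabla H_\alpha/|\nabla H_\alpha|^2$.

Otherwise $W_\alpha=\{|H_\alpha-\zeta|\leq\eta\}$ for a critical value $\zeta$.
For each critical point $x$ with $F(x)=\zeta$, set
\[
\nu_\alpha=\min\{9,|u_\alpha|/a\}\quad\text{on }W_\alpha\cap B_\alpha(x,r),
\]
and set $\nu_\alpha=9$ on the rest of $W_\alpha$. By the Handle Lemma,
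$\nu_\alpha=9$ outside the balls $B_\alpha(x,r/2)$. So the $\nu_\alpha$ are
$\Lambda$--Lipschitz. Since the $u_\alpha$ converge,
$\nu_\alpha\circ\theta_\alpha$ and $\nu_\alpha\circ\theta'_\alpha$ converge
uniformly.

The set $\{\nu_\alpha\geq1\}$ misses $B_\alpha(x,\rho)$ for every critical
point $x$. If $F(x)=\zeta$, this is because $|u_\alpha|<a$ on the ball. If
$F(x)\neq\zeta$, the ball misses $W_\alpha$. Therefore
$|\nabla H_\alpha|\geq c(\rho)$ on $\{\nu_\alpha\geq1\}$. The remaining
assertions of Part 2 follow from Corollary \ref{disk}, since
$\ell=|I(x)|-1$ does not depend on $\alpha$.

The map $(\nu_\alpha,H_\alpha)$ is a submersion along $\{\nu_\alpha=1\}$. So a
partition of unity gives a field $V_\alpha$ on
$W_\alpha\cap\{dH_\alpha\neq0\}$ that satisfies $dH_\alpha(V_\alpha)=1$, is
tangent to $\{\nu_\alpha=1\}$, and equals
$\nabla H_\alpha/|\nabla H_\alpha|^2$ on $\{\nu_\alpha\geq2\}$. A trajectory
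lasts for time at most $2\eta$. While it stays in $\{\nu_\alpha\geq2\}$, the
function $\nu_\alpha$ varies along it by at most
$2\eta\Lambda/c(\rho)<\frac12$. Hence a trajectory that meets
$\{\nu_\alpha\geq3\}$ never leaves $\{\nu_\alpha>2\}$, and Part 3 holds.

\medskip\noindent\textbf{Part 4.}
In either kind of slab, the trajectory from $y\in L_\alpha(3)$ is a
reparameterized gradient curve of $H_\alpha$, along which
$|\nabla H_\alpha|\geq c:=\min\{c(\rho),c(\rho')\}$. Let $\sigma_\alpha$ and
$\sigma_\beta$ be the gradient curves starting at $y\in L_\alpha(3)$ and
$z\in L_\beta(3)$. Then $\pi_\alpha(y)=\sigma_\alpha(s)$ and
$\pi_\beta(z)=\sigma_\beta(s')$, where we may assume that
\[
s\leq s'\leq(t_j-t_{j-1})/c^2.
\]

By compactness, it suffices to consider a sequence along which
$\alpha,\beta\to\infty$ and $y,z$ converge to the same point of $X$. By (G3),
$\sigma_\alpha$ and $\sigma_\beta$ have the same limit. Their speeds are
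bounded, so the convergence is uniform on bounded intervals. Hence
$\dist(\sigma_\alpha(s),\sigma_\beta(s))\to0$, and
\[
c^2(s'-s)\leq t_j-H_\beta(\sigma_\beta(s))
=H_\alpha(\sigma_\alpha(s))-H_\beta(\sigma_\beta(s))\longrightarrow0.
\]
It follows that $\dist(\pi_\alpha(y),\pi_\beta(z))\to0$. This proves Slab Lemma
\ref{slab}, and with it Theorems \ref{stable} and \ref{finite}.
\end{proof}

\end{document}
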